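\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\mc{\mathcal}
\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
\def\fp{\mathfrak p}
\def\fl{\mathfrak l}
\def\fe{\mathfrak e}
\def\fs{\mathfrak s}
\def\fa{\mathfrak a}
\def\ft{\mathfrak t}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SGr}{SGr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title{Rigid admissible pairs of rational homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which admissible pairs $X_0\subset X$ of rational homogeneous spaces of Picard number one are rigid in the sense of Mok and Zhang. Apart from one explicit series of symplectic grassmannians, a pair is rigid if and only if an Euler vector field of $X$ is tangent to $X_0$ and the twisted normal bundle $N_{X_0/X}(-1)$ has no nonzero sections. In particular, all special pairs of Hermitian symmetric spaces are rigid, which answers a question of Zhang.

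We also determine which totally geodesic complex submanifolds of compact Hermitian symmetric spaces are locally characterized by their tangent spaces.
\end{abstract}

\maketitle

\section*{Introduction}

The lines through a point of a grassmannian, or of any rational homogeneous space $X$ of Picard number one, define a cone in the tangent space. Its projectivization is the variety of minimal rational tangents, or VMRT. A submanifold of $X$ inherits cones by intersection with its own tangent spaces. Suppose that $X_0\subset X$ is equivariantly embedded and that the cones it inherits are its own cones of lines. One may then ask whether every germ of a submanifold which inherits the same cones is a piece of a translate of $X_0$. In the terminology of Mok and Zhang \cite{MZ,Zh}, the pair $(X_0,X)$ is {\it admissible}, and it is {\it rigid} if the answer is affirmative.

Building on work of Hong and Mok \cite{HoM} and of Hong and Park \cite{HP}, Mok and Zhang proved rigidity when $X_0$ is nonlinear and corresponds to a subdiagram of the marked Dynkin diagram of $X$. Maximal linear subspaces are treated in \cite{HP}. The problem of finding a necessary and sufficient condition for rigidity is stated in \cite[Section 1]{Zh}. In that paper Zhang classified the admissible pairs of Hermitian symmetric spaces, and showed that pairs of quadrics and pairs of so-called deletion type are not rigid. For the {\it special pairs} of his classification he proved that the germs in question are algebraic, and left their rigidity open. Mok \cite{Mok} later gave a criterion for Hermitian pairs under the additional assumption that the germ is saturated by lines, and verified it for quadrics and for the Lagrangian grassmannian in $\Gr(n,2n)$. Ding \cite{Ding} verified it for maximal pairs of deletion type.

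In this paper we solve the problem for all admissible pairs, Hermitian or not. We call a pair graded if a grading element of the Lie algebra of vector fields on $X$, taken at a point of $X_0$, is tangent to $X_0$. Our main result, Theorem \ref{main}, states that a pair is rigid if and only if it is graded and $H^0(X_0,N_{X_0/X}(-1))=0$, except that one series of pairs of symplectic grassmannians satisfies both conditions and is not rigid. The proof does not require a classification of admissible pairs.

The paper is organized as follows. Section \ref{prelim} contains the definitions and a description of the automorphisms of VMRTs. In section \ref{tangent} we consider orbits of graded semisimple subalgebras in arbitrary flag varieties, and decide when they are determined by their tangent spaces. This applies in particular to totally geodesic complex submanifolds of Hermitian symmetric spaces. The main theorem is proved in section \ref{classif}. In section \ref{special} we make the criterion explicit for spaces associated with long roots, and deduce that all special pairs are rigid.

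Our rigidity argument combines moving frames with Kostant's theorem \cite{Kos}. This method was used for Schubert varieties by Hong \cite{Hong} and by Robles and The \cite{RT}, and for projective embeddings by Landsberg and Robles \cite{LR}. A general form of it is due to Doubrov, Machida and Morimoto \cite{DMM}. We complement it with an explicit construction of non-standard germs whenever the cohomological obstruction is present, and with a reduction of the problem of Mok and Zhang to the graded case.

\section{Definitions and preliminaries}\label{prelim}

We work over $\CC$. Submanifolds are complex, connected, and locally closed in the classical topology. A {\bf translate} of a subvariety of $X$ is its image under an element of $\Aut(X)$.

\subsection{Flag varieties}

Let $X=G/P$ be a flag variety, where $G$ is the simply connected cover of $\Aut^0(X)$, and let $o=eP$. A Levi subgroup $G_0\subset P$ determines a grading $\fg=\bigoplus\fg_j$ with $\fp=\fg_{\geq0}$, in which every simple root has degree $0$ or $1$. We call the element $Z\in\fg_0$ which acts by $j$ on $\fg_j$ an {\bf Euler element} at $o$. The Euler elements at $o$ are conjugate under $P$.

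We identify $T_oX=\fg/\fp$ with $\fg_-=\fg_{<0}$. Let $D^j$ be the invariant distribution with fibre $\fg_{\geq-j}/\fp$ at $o$, and put $D=D^1$. Then $[D^i,D^j]\subset D^{i+j}$, and $g\in G$ identifies $\fg_-$ with the resulting graded Lie algebra at $g\cdot o$. For a subspace $T\subset T_oX$ we denote by $\gr T\subset\fg_-$ the associated graded subspace.

By a long or short root vector we mean a conjugate of a root vector of that length. In the simply laced case all roots are long. A simple subalgebra $\fh\subset\fg$ has (Dynkin) {\bf index one} if its long root vectors are long root vectors of $\fg$. In that case a long root $\mathfrak{sl}_2$-triple $(e,h,f)$ of $\fh$ has the following property: the eigenvalues of $\ad h$ on $\fg$ lie between $-2$ and $2$, and the eigenspaces for $2$ and $-2$ are $\CC e$ and $\CC f$.

\subsection{Lines}\label{lines}

Assume now that $X$ has Picard number one, with ample generator $\mc O(1)$, so that $P$ corresponds to a simple root $\alpha$. We say that $X$ is of {\bf long} or {\bf short type} according to the length of $\alpha$. Since $\fg$ is the full algebra of vector fields, the spaces of short type are $F_4/P_3$, $F_4/P_4$, and the grassmannians $\SGr(k,2n)$ of isotropic $k$-planes in a symplectic space $(\CC^{2n},\omega)$ with $2\leq k<n$.

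Let $\mc C_x(X)\subset\PP(T_xX)$ be the variety of tangent directions of lines through $x$. We recall its description from \cite[Section 4]{LM} and \cite{HM1,HM2}. Let $\mc C^j$ be the closed $G_0$-orbit in $\PP(\fg_{-j})$. The points of $\mc C^1$ are represented by root vectors of the same length as $\alpha$. For $X$ of long type, $\mc C_o(X)=\mc C^1$. For $X$ of short type, the points of $\mc C^2$ are represented by long root vectors, and
\begin{equation}\label{vmrt}
\mc C_o(X)=\mc C^1\cup\{[y+z]:[y]\in\mc C^2,\ z\in E_y\},\qquad E_y:=[\fg_1,y].
\end{equation}
The two sets on the right are $P$-orbits, and $\mc C_o(X)$ is not a homogeneous variety. The data are as follows.

\begin{enumerate}
\item[$\bullet$] For $\SGr(k,2n)$ let $F$ be the $k$-plane $o$, and put $A=F^*$, $B=F^\perp/F$. Then $\fg_{-1}=A\otimes B$, $\fg_{-2}=S^2A$, and
\begin{equation}\label{bracket}
[a\otimes b,a'\otimes b']=\omega(b,b')\,aa'.
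\end{equation}
The variety $\mc C^2$ consists of the squares $y=a^2$, and $E_y=a\otimes B$.
\item[$\bullet$] For $F_4/P_3$ we have $\fg_{-1}=\CC^2\otimes\CC^3$ and $\fg_{-2}=S^2\CC^2\otimes\Lambda^2\CC^3$. The variety $\mc C^2$ consists of the vectors $y=a^2\otimes(b\wedge b')$, and $E_y=a\otimes\langle b,b'\rangle$.
\item[$\bullet$] For $F_4/P_4$ the spaces $\fg_{-1}$ and $\fg_{-2}$ are the spin and the vector representation of $Spin_7$. The variety $\mc C^2$ is a five-dimensional quadric, and $E_y$ is the kernel of Clifford multiplication by $y$.
\end{enumerate}

In each case the spaces $E_y$ form an irreducible $G_0$-homogeneous bundle $E$ on $\mc C^2$. The module $H^0(\mc C^2,E(1))$ is irreducible by the Borel--Weil theorem. Hence
\begin{equation}\label{sections}
\text{every section of $E(1)$ has the form $y\mapsto[\xi,y]$ with $\xi\in\fg_1$.}
\end{equation}

In the symplectic case we let $\varphi\in GL(B)$ act on $T_oX$ by $1\otimes\varphi$ on $A\otimes B$ and trivially on $S^2A$. This action preserves $\mc C_o(X)$.

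\begin{lemma}\label{aut}
Let $\Phi\in GL(T_oX)$ preserve $\mc C_o(X)$. If $X=\SGr(k,2n)$ with $2\leq k<n$, then $\Phi$ acts on $\mc C_o(X)$ as $p\circ\varphi$ for some $p\in P$ and $\varphi\in GL(B)$. In all other cases it acts on $\mc C_o(X)$ as an automorphism of $X$ fixing $o$.
\end{lemma}

\begin{proof}
Let $X$ be of long type. Then $\mc C^1$ is a product of flag varieties, one for each neighbour of $\alpha$ in the Dynkin diagram, and the polarization of each factor is given by the multiplicity of the corresponding bond. By inspection, no factor is $C_l/P_1$ or $B_l/P_l$ with $l\geq2$, or $G_2/P_1$. Thus $\Aut(\mc C^1)$ is generated by $G_0$ and the automorphisms of its marked Dynkin diagram \cite{Dem}. A diagram automorphism preserving the polarization preserves the multiplicities of the bonds. It therefore extends to an automorphism of the diagram of $G$ fixing $\alpha$, and so to an automorphism of $X$.

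Let $X$ be of short type. Since $\mc C_o(X)$ is not homogeneous, $\Phi$ preserves $\mc C^1$. So it preserves $\fg_{-1}$ and $\fg_{-1}\oplus\fg_{-2}$, and induces a linear automorphism of $\fg_{-2}$ preserving $\mc C^2$. In all three cases such an automorphism comes from $G_0$, and we may assume that it is the identity. Write $\Phi(z+y)=\Phi_1z+\Phi_2y+y$ for $z\in\fg_{-1}$, $y\in\fg_{-2}$. By (\ref{vmrt}) we have $\Phi_1E_y=E_y$ and $\Phi_2y\in E_y$ for $[y]\in\mc C^2$. By (\ref{sections}), composing with an element of $\exp\fg_1$ makes $\Phi_2=0$.

In the symplectic case $\Phi_1$ induces an automorphism of the bundle $\mc O_{\PP(A)}(-1)\otimes B$, so it belongs to $GL(B)$. In the other two cases every point of $\mc C^1$ is the intersection of the spaces $\PP(E_y)$ containing it. Hence $\Phi_1$ is a scalar, and $\Phi$ acts on $\mc C_o(X)$ as an element of $\exp(\CC Z)$.
\end{proof}

\subsection{Admissible pairs}\label{pairs}

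For a submanifold $S\subset X$ and $x\in S$ put $\mc C_x(S)=\mc C_x(X)\cap\PP(T_xS)$.

\begin{definition}\label{admissible}
Let $X_0\subset X$ be rational homogeneous spaces of Picard number one, with $o\in X_0$. The pair $(X_0,X)$ is {\bf admissible} if
\begin{enumerate}
\item[(a)] the stabilizer of $X_0$ in $G$ induces all of $\Aut^0(X_0)$;
\item[(b)] $\mc O_X(1)$ restricts to $\mc O_{X_0}(1)$;
\item[(c)] $\mc C_o(X)\cap\PP(T_oX_0)$ is the variety of tangent directions of lines on $X_0$ through $o$.
\end{enumerate}
\end{definition}

Condition (c) is the one used in \cite{Zh}. In \cite{MZ} it is required that $X_0$ be a linear section of $X$, which implies (c). We denote by $N$ the normal bundle of $X_0$ in $X$, and by $\fl\subset\fg$ the algebra of vector fields tangent to $X_0$. By (a) and the Levi decomposition, $\fl$ contains a simple subalgebra $\fh$ which maps isomorphically onto $H^0(X_0,T_{X_0})$. We call such a subalgebra a {\bf lift}.

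\begin{definition}\label{rigid}
A submanifold $S\subset X$ with $\dim S=\dim X_0$ is {\bf modeled on} $(X_0,X)$ if for every $x\in S$ some linear isomorphism $T_oX\to T_xX$ carries $\mc C_o(X)$ onto $\mc C_x(X)$ and $\mc C_o(X_0)$ onto $\mc C_x(S)$. The pair is {\bf rigid} if every such $S$ is an open subset of a translate of $X_0$.
\end{definition}

Mok and Zhang say that $S$ inherits a sub-VMRT structure, and ask that the isomorphisms depend locally holomorphically on $x$. All submanifolds constructed below have this property, so our results hold for either version of the definition.

\begin{definition}
An admissible pair is {\bf graded} if $\fl$ contains an Euler element of $X$ at $o$.
\end{definition}

A {\bf standard extension} $\SGr(l,2m)\hookrightarrow\SGr(k,2n)$ is a map $F\mapsto F\oplus W$, where $\CC^{2n}=\CC^{2m}\oplus V'$ is an orthogonal decomposition and $W\subset V'$ is isotropic of dimension $k-l$. An Euler element compatible with this decomposition is tangent to the image $X_0$, and in the corresponding grading
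\begin{equation}\label{standard}
T_oX_0=(A'\otimes B')\oplus S^2A',
\end{equation}
where $A'\subset A$ has dimension $l$ and $B'\subset B$ is nondegenerate of dimension $2(m-l)$. We call the pair {\bf exceptional} if $l\geq2$ and $0<m-l<n-k$.

We shall need the following result of Penkov and Tikhomirov.

\begin{theorem}\label{PT}{\rm(\cite[Theorem 3.1]{PTi}, in the form given in \cite[Theorem 2.4]{PTs})}
An embedding $\SGr(l,2m)\hookrightarrow\SGr(k,2n)$ under which $\mc O(1)$ restricts to $\mc O(1)$ is a standard extension, or factors through a projective space on $\SGr(k,2n)$, or factors through the grassmannian of $k$-planes in an isotropic subspace of $\CC^{2n}$.
\end{theorem}

\section{Submanifolds with prescribed tangent spaces}\label{tangent}

\subsection{Orbits of graded subalgebras}\label{setting}

In this section $X$ is any flag variety, with a fixed Euler element $Z$. Let $\fh\subset\fg$ be a graded semisimple subalgebra such that $\fh_-:=\fh\cap\fg_-$ is generated by $\fe:=\fh\cap\fg_{-c}$ for some $c\geq1$. Let $H$ be the simply connected group with Lie algebra $\fh$. Since $\fh\cap\fp$ is parabolic, $X_0:=H\cdot o$ is a flag variety. The notation $N$ and $\fl$ has the same meaning as above.

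We have $Z\in\fl$, so $\fl$ is graded and $\fl\cap\fg_-=\fh_-$. Choose a graded $\fh$-module $M$ with
$$
\fg=\fl\oplus M=\fh_-\oplus\fl_{\geq0}\oplus M.
$$
The fibre of $N$ at $o$ is $N_o=M/M_{\geq0}$.

Choose a Cartan subalgebra of $\fh$ in $\fg_0$ and simple roots $\delta$ of non-negative degree, with Chevalley generators $e_\delta,h_\delta,f_\delta$ and fundamental weights $\varpi_\delta$. Let $\Sigma$ be the set of simple roots of positive degree. They all have degree $c$.

Let $U\subset M$ be a graded irreducible $\fh$-submodule, with lowest weight vector $u$ of weight $-\lambda$. Then $u$ has negative degree. Otherwise $U\subset\fp$, so the vector fields in $U$ would vanish on $H\cdot o$ and belong to $\fl$. For $\beta\in\Sigma$ we set
$$
u_\beta:=(\ad e_\beta)^{\lambda(h_\beta)}u.
$$
This is an extremal vector of weight $-s_\beta\lambda$. We call $X_0$ {\bf flexible} if $u_\beta\in\fp$ for some $U$ and some $\beta\in\Sigma$.

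\begin{theorem}\label{tang}$\;$
\begin{enumerate}
\item[\rm(i)] Suppose that $X_0$ is not flexible. Let $S\subset X$ be a submanifold with $\dim S=\dim X_0$, such that for every $x\in S$ there is $\gamma\in\Aut(X)$ with $\gamma(o)=x$ and $\gamma_*\fe\subset T_xS$. Then $S$ is an open subset of a translate of $X_0$.
\item[\rm(ii)] Suppose that $X_0$ is flexible. Then there are a submanifold $S$, not contained in any translate of $X_0$, and a holomorphic map $g:S\to G$ such that $g(x)\cdot o=x$ and $g(x)_*T_oX_0=T_xS$ for all $x\in S$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i). By the identity theorem we may replace $S$ by any nonempty open subset. The elements $\gamma$ in the hypothesis form an analytic set which maps onto $S$. By Sard's theorem, applied to its smooth strata, this map has a holomorphic section over some open set. After shrinking and translating $S$, we therefore have a holomorphic map $g:S\to G$ with $g(x)\cdot o=x$ and $g(x)_*\fe\subset T_xS$.

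Iterated brackets of sections of the distribution $g_*\fe$ are tangent to $S$. Hence $\gr(g(x)_*^{-1}T_xS)$ contains the subalgebra generated by $\fe$, and comparing dimensions gives
$$
\gr(g(x)_*^{-1}T_xS)=\fh_-.
$$
Let $\Theta=g^{-1}dg$. Modulo $\fp$ this form equals $g_*^{-1}$, so its $\fh_-$-component $\eta$ is a coframe on $S$. For $y\in\fh_-$ let $\hat y$ be the vector field on $S$ with $\eta(\hat y)=y$. Then
$$
\Theta(\hat y)=y+\psi(y),\qquad\psi:S\to{\rm Hom}(\fh_-,\fl_{\geq0}\oplus M),
$$
and all homogeneous components of $\psi$ have positive degree. Let $\kappa$ be the $M$-component of $\psi$. The inclusion $g_*\fe\subset TS$ implies $\kappa(\fe)\subset\fp$. We shall modify $g$ so that $\kappa=0$.

Suppose that $\kappa$ has no components of degree less than $r$, where $r\geq1$, and let $\kappa_r$ be its component of degree $r$. For $y,z\in\fh_-$ of degrees $i,j<0$, the Maurer--Cartan equation reads
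$$
\Theta([\hat y,\hat z])=\hat y\,\psi(z)-\hat z\,\psi(y)+[y+\psi(y),z+\psi(z)].
$$
Its $\fh_-$-component shows that $\eta([\hat y,\hat z])=[y,z]$ modulo terms of degree greater than $i+j$. Now take the $M$-component of degree $i+j+r$. The derivative terms have degree at least $j+r$ and $i+r$ respectively, so they do not contribute. Neither does $[\psi(y),\psi(z)]$, because $\fl$ is a subalgebra and $\psi$ has positive degree. We obtain
$$
\kappa_r([y,z])=[y,\kappa_r(z)]-[z,\kappa_r(y)].
$$
Thus $\kappa_r$ takes values in the space of $1$-cocycles of $\fh_-$ with coefficients in $M$.

If $r<c$, then $\kappa_r(\fe)\subset\fg_{r-c}\cap\fp=0$. A cocycle vanishing on generators is zero, so $\kappa_r=0$. We may therefore assume $r\geq c$.

By Kostant's theorem \cite{Kos}, $H^1(\fh_-,U)$ is a direct sum of irreducible $(\fh\cap\fg_0)$-modules indexed by $\beta\in\Sigma$. The summand for $\beta$ is generated by the cochain which sends $f_\beta$ to $u_\beta$ and vanishes on the other root vectors. Its degree is $\deg u_\beta+c$, which is less than $c$ because $X_0$ is not flexible. Hence $\kappa_r$ is a coboundary at every point, and $\kappa_r(y)=[\zeta,y]$ for a holomorphic map $\zeta:S\to M_r$.

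Replace $g$ by $g\exp\zeta$, which is allowed since $\exp\zeta\in P$. The new form $\Theta'$ satisfies
$$
\Theta'(\hat y)=y+\psi(y)-[\zeta,y]+(\text{terms of degree}>i+r).
$$
The new dual vector field of $y$ differs from $\hat y$ by a combination of fields $\hat z$ with $\deg z>i+r$. So the new $\psi$ again has positive degree, and the new $\kappa$ has no components of degree at most $r$.

After finitely many steps $\kappa=0$. Then $\Theta$ takes values in $\fl$, so $g(S)$ lies in one left coset of the stabilizer of $X_0$. Hence $S$ lies in a translate of $X_0$.

(ii). Let $u_\beta\in\fp$, and put $f=f_\beta$ and $q=\lambda(h_\beta)$. Since $u\notin\fp$, we have $q\geq1$. Let $\fa\subset\fh_-$ be the sum of the root spaces other than $\CC f$. This is an ideal of $\fh_-$. It commutes with $u_\beta$, because $s_\beta$ permutes the negative roots different from $-\beta$.

For an integer $d\geq q$ put
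$$
p(t)=\exp(t^du_\beta)\in P,\qquad\xi(t)=\Ad(p(t))f.
$$
Since $\Ad(p(t))$ is the identity on $\fa$, we have $[\fa,\xi(t)]\subset\fa$. Let $\sigma(t)\in G$ be the solution of $\sigma^{-1}\sigma'=\xi$ with $\sigma(0)=1$. The Maurer--Cartan form of the map $\CC\times\fa\to G$, $(t,y)\mapsto\sigma(t)\exp y$, has image
$$
\fa+\CC\Ad(\exp(-y))\xi(t)=\fa+\CC\xi(t)=\Ad(p(t))\fh_-.
$$
Therefore $(t,y)\mapsto\sigma(t)\exp(y)\cdot o$ parametrizes a submanifold $S_d$ near $o$, and the map $g=\sigma(t)\exp(y)p(t)$ carries $T_oX_0$ to its tangent spaces.

We compare $S_d$ with $X_0$. The curve $b(t)=\sigma(t)\exp(-tf)$ satisfies $b^{-1}b'=t^de^{t\ad f}[u_\beta,f]+O(t^{2d})$. Hence $\exp(-tf)\sigma(t)=\exp(v(t)+O(t^{2d+1}))$, where
$$
v(t)=\int_0^ts^de^{(s-t)\ad f}[u_\beta,f]\,ds=\sum_{j=1}^q\frac{(-1)^jd!}{(d+j)!}\,t^{d+j}(\ad f)^ju_\beta.
$$
In particular, $S_d$ and $X_0$ have the same $d$-jet at $o$. The vector $(\ad f)^qu_\beta$ is a nonzero multiple of $u$, so there is a least $j\leq q$ with $(\ad f)^ju_\beta\notin\fp$. As $d+j\leq2d$, the leading term of the curve $\exp(-tf)\sigma(t)\cdot o$ is a nonzero multiple of $t^{d+j}(\ad f)^ju_\beta$. This vector lies in $M\cap\fg_-$ and is not tangent to $X_0$. Since $\exp(tf)$ preserves $X_0$, we conclude that $S_d\not\subset X_0$.

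Finally, the automorphisms of $X$ which fix $o$ and the $d$-jet of $X_0$ at $o$ form a decreasing sequence of algebraic groups $K_d$. This sequence stabilizes, so $K_d$ preserves $X_0$ for large $d$. If $S_d\subset\gamma X_0$, we may assume that $\gamma$ fixes $o$, and then $\gamma\in K_d$. For large $d$ this contradicts $S_d\not\subset X_0$.
\end{proof}

\subsection{Flexibility and the normal bundle}

For $\beta\in\Sigma$ let $\mc O_\beta$ be the globally generated line bundle on $X_0$ associated with $\varpi_\beta$.

\begin{prop}\label{normal}
Assume either that $\fg_-=\fg_{-1}$, or that $\Sigma=\{\beta\}$ and all eigenvalues of $\ad h_\beta$ on $\fg$ are at least $-2$. Then $X_0$ is flexible if and only if $H^0(X_0,N\otimes\mc O_\beta^{-1})\neq0$ for some $\beta\in\Sigma$.
\end{prop}

\begin{proof}
As a module over the algebra generated by the $e_\delta$, the irreducible $\fh$-module of lowest weight $-\mu$ has one generator and the defining relations $e_\delta^{\mu(h_\delta)+1}=0$. By Frobenius reciprocity for a Borel subgroup, this module occurs in $H^0(X_0,N\otimes\mc O_\beta^{-1})$ if and only if there is a nonzero $w\in N_o$ of weight $-\mu-\varpi_\beta$ with
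\begin{equation}\label{relations}
e_\delta^{\mu(h_\delta)+1}w=0\ \text{ in $N_o$, for all simple roots $\delta$.}
\end{equation}
If $u_\beta\in\fp$, then $\mu=\lambda-\varpi_\beta$ is dominant and the class of $u$ satisfies (\ref{relations}).

Conversely, let $w$ satisfy (\ref{relations}), and put $\lambda=\mu+\varpi_\beta$. We may take $w$ to be a homogeneous element of $M$ of negative degree. For $\delta\notin\Sigma$ the operator $e_\delta$ has degree zero, so (\ref{relations}) holds in $M$ itself. By $\mathfrak{sl}_2$-theory this gives $[f_\delta,w]=0$. The same equality holds for $\delta\in\Sigma$. Indeed, under the first assumption $[f_\delta,w]\in\fg_{-2}=0$, and under the second the $h_\beta$-weight of $[f_\beta,w]$ is at most $-3$. Thus $w$ is the lowest weight vector of a graded irreducible submodule of $M$. The relation (\ref{relations}) for $\delta=\beta$ says that $w_\beta\in\fp$.
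\end{proof}

\begin{coro}\label{geodesic}
Let $X$ be a Hermitian symmetric space of compact type, and let $X_0=X_1\times\dots\times X_s$ be a compact totally geodesic complex submanifold with irreducible factors $X_i$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] Every submanifold of $X$ all of whose tangent spaces are translates of $T_oX_0$ is an open subset of a translate of $X_0$.
\item[\rm(ii)] $H^0(X_0,N\otimes\mc O_{X_i}(-1))=0$ for $i=1,\dots,s$.
\end{enumerate}
\end{coro}

\begin{proof}
Here $\fg_-=\fg_{-1}$. Put $T=T_oX_0$, and let the bar denote conjugation with respect to the Lie algebra of isometries. Since $X_0$ is totally geodesic, $\fh=T\oplus[T,\overline T]\oplus\overline T$ is a graded semisimple subalgebra with $X_0=H\cdot o$. Apply Theorem \ref{tang} and Proposition \ref{normal}.
\end{proof}

\section{Classification of rigid pairs}\label{classif}

From now on $(X_0,X)$ is an admissible pair. The following is our main result.

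\begin{theorem}\label{main}
An admissible pair $(X_0,X)$ is rigid if and only if it is graded, is not exceptional, and satisfies $H^0(X_0,N(-1))=0$.
\end{theorem}

Before giving the proof we show that section \ref{tangent} applies to graded pairs, and that rigid pairs are graded.

\subsection{Graded pairs}

\begin{lemma}\label{structure}
Let $\fl$ contain an Euler element $Z$ at $o$. Then there is a lift $\fh$ which satisfies the assumptions of subsection \ref{setting} with $\Sigma=\{\beta\}$, and the following hold.
\begin{enumerate}
\item[\rm(i)] The space $\fe$ lies in the span of $\mc C_o(X_0)$.
\item[\rm(ii)] $X_0$ is flexible if and only if $H^0(X_0,N(-1))\neq0$.
\item[\rm(iii)] If all lines on $X_0$ are tangent to $D$, then $c=1$, $X_0$ is of long type, and $[f_\beta]\in\mc C^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The torus $\exp(\CC Z)$ lies in a maximal connected reductive subgroup of the stabilizer of $X_0$. The Lie algebra of this subgroup maps onto the simple algebra $H^0(X_0,T_{X_0})$, so one of its simple ideals is a lift $\fh$. This ideal is $Z$-stable. The isotropy algebra $\fh\cap\fg_{\geq0}$ is a maximal parabolic subalgebra, so exactly one simple root $\beta$ has positive degree $c$. Then $\fh_-$ is generated by $\fe$, which is the $(\fh\cap\fg_0)$-module generated by $f_\beta$. As $f_\beta$ is tangent to a line on $X_0$, this proves (i).

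The vector $f_\beta$ is homogeneous and $[f_\beta]\in\mc C_o(X)$. So either $[f_\beta]\in\mc C^1$, or $X$ is of short type and $[f_\beta]\in\mc C^2$. Thus $f_\beta$ is a long root vector of $\fg$, or a short root vector of an algebra of type $C_n$ or $F_4$. The element $h_\beta$ is conjugate to the corresponding coroot, so its eigenvalues are at least $-2$. Now (ii) follows from Proposition \ref{normal}.

In (iii) we have $f_\beta\in\fg_{-1}$, so $c=1$ and $\mc C_o(X_0)\subset\PP(\fe)$. By (\ref{vmrt}), applied to $X_0$, this is impossible if $X_0$ is of short type.
\end{proof}

\begin{lemma}\label{index}
If $X_0$ is of long type and some lift has index one, then the pair is graded.
\end{lemma}

\begin{proof}
Let $\fh$ be such a lift, let $\beta$ be the long simple root defining $X_0$, and let $\fh_0$ be a Levi subalgebra of $\fh\cap\fp$. A reductive subgroup of $P$ lies in a Levi subgroup, so some Euler element $Z$ at $o$ commutes with $\fh_0$. In particular $Z$ preserves the eigenspaces $\CC e_\beta$ and $\CC f_\beta$ of $\ad h_\beta$. Since $\fh_0$, $e_\beta$ and $f_\beta$ generate $\fh$, the element $Z$ normalizes $\fh$. It is therefore tangent to $H\cdot o=X_0$.
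\end{proof}

\subsection{Rigid pairs are graded}

Put $\fs=\gr T_oX_0\subset\fg_-$. This is a subalgebra, because the intersections $D^j\cap T_{X_0}$ are subbundles of $T_{X_0}$.

\begin{lemma}\label{flat}
Assume that $X$ is of long type, or that $X$ is of short type and $\PP(\fs)\cap\mc C^2=\emptyset$. If the pair is rigid, then it is graded.
\end{lemma}

\begin{proof}
By subsection \ref{lines}, the assumption implies that $\PP(\fs)$ and $\PP(T_oX_0)$ meet $\mc C_o(X)$ only in points of $\mc C^1$. Since $\fs\cap\fg_{-1}=T_oX_0\cap\fg_{-1}$, we get $\mc C_o(X)\cap\PP(\fs)=\mc C_o(X_0)$. So the orbit $S=\exp(\fs)\cdot o$ is modeled on $(X_0,X)$. By rigidity its closure is $\gamma X_0$ for some $\gamma\in\Aut(X)$, which we may assume to fix $o$. The Euler element $Z$ is tangent to $S$. Hence the Euler element $\gamma_*^{-1}Z$ is tangent to $X_0$.
\end{proof}

\begin{lemma}\label{symp}
Let $X=\SGr(k,2n)$ with $2\leq k<n$, and suppose that $\PP(\fs)\cap\mc C^2\neq\emptyset$. Then $X_0$ is the image of a standard extension. In particular, the pair is graded.
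\end{lemma}

\begin{proof}
Choose a lift $\fh$, a Cartan subalgebra $\ft$ of $\fh$ contained in $\fp$, and an Euler element commuting with $\ft$. The projective variety $\PP(\fs)\cap\mc C^2$ is stable under the corresponding torus, so it contains a fixed point $[a^2]$. The weight of $a^2$ is a weight of $T_oX_0$, hence a root of $\fh$. The weight of $a$ is a weight of the $\fh$-module $(\CC^{2n})^*$. Thus a root of $\fh$ is twice an integral weight, and so $\fh\cong\mathfrak{sp}_{2m}$ for some $m\geq1$.

Note that $X_0$ is not tangent to $D$. If $m=1$, then $X_0$ is a line $\{F:W\subset F\subset W'\}$ with $\omega$ nondegenerate on $W'/W$, and the claim is clear. If $m\geq2$, then $X_0\cong\SGr(l,2m)$ with $l\geq2$, and we apply Theorem \ref{PT}. The embedding does not factor through a projective space on $X$, by Definition \ref{admissible}(c) and because $X_0$ is not a projective space. It does not factor through the grassmannian of an isotropic subspace, because that grassmannian is tangent to $D$.
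\end{proof}

\begin{lemma}\label{F4}
If $X$ is $F_4/P_3$ or $F_4/P_4$, then the pair is graded.
\end{lemma}

\begin{proof}
Suppose first that $X_0$ is a linear space. Then it is determined by $T=T_oX_0$, and it suffices to find an Euler element preserving $T$. The isotropy group of $X_0$ acts irreducibly on $T$, so either $T\subset\fg_{-1}$ or $T\cap\fg_{-1}=0$. In the first case every Euler element preserves $T$. In the second case, (\ref{vmrt}) shows that $T$ is the graph of a section of $E(1)$ over a linear space $\PP(T')\subset\mc C^2$. Up to translation $\PP(T')$ is a Schubert variety, so the section extends to $\mc C^2$; this is \cite[Theorem 3.1.2]{BK}, applied on the full flag variety of $G_0$. By (\ref{sections}) we have $T=\exp(\xi)T'$ with $\xi\in\fg_1$, and $\Ad(\exp\xi)Z$ preserves $T$.

Suppose now that $X_0$ is nonlinear and $X_0\neq X$. Then a lift $\fh$ is a proper simple subalgebra of $\fg$, not of type $A_1$ or $A_2$. By Dynkin's classification \cite{Dyn} (see also \cite{Min}), every such subalgebra has index one and is of type $B_2$, $G_2$, $A_3$, $B_3$, $C_3$, $B_4$ or $D_4$. Moreover, in type $C_3$ we have
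$$
\fg=\fh\oplus\mathfrak{sl}_2\oplus(\Lambda^3_0\CC^6\otimes\CC^2),
$$
where $\mathfrak{sl}_2$ centralizes $\fh$. If $X_0$ is of long type, Lemma \ref{index} applies. Otherwise $X_0\cong\SGr(2,6)$. Choose an Euler element $Z$ commuting with a Cartan subalgebra $\ft\subset\fh\cap\fp$. Since $\Lambda^3_0\CC^6$ has no zero weight, $Z$ lies in $\ft\oplus\mathfrak{sl}_2$. So it normalizes $\fh$ and is tangent to $X_0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Suppose that the pair is rigid. By Lemmas \ref{flat}, \ref{symp} and \ref{F4} it is graded. The submanifold in Theorem \ref{tang}(ii) is modeled on $(X_0,X)$, so $X_0$ is not flexible. Lemma \ref{structure}(ii) gives $H^0(X_0,N(-1))=0$.

Next we show that an exceptional pair is not rigid. In (\ref{standard}) we have $0\neq B'\neq B$, so there is $\varphi\in GL(B)$ such that $\omega$ is degenerate on $\varphi B'$. By (\ref{bracket}), the space
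$$
\fs'=\varphi(T_oX_0)=(A'\otimes\varphi B')\oplus S^2A'
$$
is a subalgebra of $\fg_-$. Since $\varphi$ preserves $\mc C_o(X)$, the orbit $\exp(\fs')\cdot o$ is modeled on $(X_0,X)$. If this orbit were open in a translate of $X_0$, then $\fs'$ and $\gr T_oX_0$ would be isomorphic as graded Lie algebras. But $\fs'$ has nonzero central elements of degree $-1$, and $\gr T_oX_0$ has none. This proves that the three conditions are necessary.

Conversely, assume the three conditions, and let $S$ be modeled on $(X_0,X)$. Choose $\fh$ as in Lemma \ref{structure}. Then $X_0$ is not flexible. By Theorem \ref{tang}(i) it suffices to find, for every $x\in S$, an automorphism $\gamma$ with $\gamma(o)=x$ and $\gamma_*\fe\subset T_xS$. If $X$ is not a symplectic grassmannian of short type, this is immediate from Lemmas \ref{aut} and \ref{structure}(i).

Let $X=\SGr(k,2n)$ with $2\leq k<n$. The same lemmas give $\gamma\in G$ and $\varphi\in GL(B)$ with
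\begin{equation}\label{phi}
\gamma(o)=x,\qquad\gamma_*(\varphi\fe)\subset T_xS,
\end{equation}
and we have to remove $\varphi$.

Suppose first that some line on $X_0$ is not tangent to $D$. Then Lemma \ref{symp} applies, and we may use the grading in which (\ref{standard}) holds. Since the pair is not exceptional, $B'=0$ or $B'=B$. Thus $\varphi$ preserves $T_oX_0$ and $\mc C_o(X_0)$. So $\gamma_*\mc C_o(X_0)=\mc C_x(S)$, and hence $\gamma_*\fe\subset T_xS$.

Suppose now that all lines on $X_0$ are tangent to $D$. We claim that $\fh$ is of type $A$ or $C$. Let $\theta$ be its highest root. By Lemma \ref{structure}(iii) the root $\beta$ is long and $f_\beta$ is a short root vector of $\mathfrak{sp}_{2n}$. So $f_\theta$ acts on $\CC^{2n}$ with rank two and square zero. Hence $h_\theta$ has only the eigenvalues $0,\pm1$ on $\CC^{2n}$, and its $1$-eigenspace $V^1$ has dimension two. The form $\omega(v,f_\theta v')$ on $V^1$ is symmetric and nondegenerate.

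If a simple root $\delta$ is orthogonal to $\theta$, then its $\mathfrak{sl}_2$-subalgebra preserves this form. It acts trivially on $V^1$, because $\mathfrak{so}_2$ is abelian. Let $\nu$ be the highest weight of a nontrivial irreducible $\fh$-submodule of $\CC^{2n}$. The highest weight vector lies in $V^1$, so $\nu(h_\theta)=1$ and $\nu(h_\delta)=0$ for all such $\delta$. Outside type $A$ exactly one simple root is not orthogonal to $\theta$. Then $\nu$ is proportional to $\theta$, so $\theta=2\nu$ and $\fh$ is of type $C$. This proves the claim.

As $\beta$ is long, $X_0$ is an ordinary or a Lagrangian grassmannian, and $T_oX_0=\fe\subset\fg_{-1}$. The inclusion in (\ref{phi}) is now an equality for every $x$, so both $X_0$ and $S$ are tangent to $D$. Therefore $\fe$ and $\varphi\fe$ are abelian subspaces of $\fg_-$. Let $B''\subset B$ be spanned by the vectors $b$ such that $[a\otimes b]\in\mc C_o(X_0)$ for some $a$. Then $\fe\subset A\otimes B''$, and by (\ref{bracket}) both $B''$ and $\varphi B''$ are isotropic. By Witt's theorem, $\varphi$ agrees on $B''$ with an element $\varphi_1\in Sp(B)\subset G_0$. The automorphism $\gamma\varphi_1$ has the required property. \qed

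\section{Spaces of long type and special pairs}\label{special}

When $X$ is of long type, both conditions of Theorem \ref{main} can be read off from the inclusion $\fh\subset\fg$.

\begin{prop}\label{long}
Let $X$ be of long type. The pair is graded if and only if $X_0$ is of long type and some lift has index one. For a graded pair, with $\fh$ as in Lemma \ref{structure}, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] the pair is not rigid;
\item[\rm(b)] the $\fh$-module $\fg/\fh$ has a lowest weight vector of weight $-\varpi_\beta$ and degree $-1$.
\end{enumerate}
These conditions imply that $X_0$ is Hermitian symmetric. If $X_0$ is a linear section of $X$ and is not a linear space, they are also equivalent to:
\begin{enumerate}
\item[\rm(c)] $X_0$ is a transversal hyperplane section of a subvariety of $X$ which is smooth along $X_0$.
\end{enumerate}
\end{prop}

\begin{proof}
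The first statement follows from Lemmas \ref{structure}(iii) and \ref{index}. The former also shows that $\fh$ has index one and that $c=1$.

The eigenvalues of $h_\theta$ on $\fg/\fh$ belong to $\{0,\pm1\}$. So every lowest weight $-\lambda$ of $M$ satisfies $\lambda(h_\theta)\leq1$. If $\lambda(h_\beta)\geq1$, this forces $\lambda=\varpi_\beta$ and $\varpi_\beta(h_\theta)=1$, and the latter equality means that $X_0$ is Hermitian symmetric. For $\lambda=\varpi_\beta$, the vector $u_\beta=[e_\beta,u]$ lies in $\fp$ exactly when $\deg u=-1$. Thus (b) is equivalent to flexibility, and hence to (a).

Condition (c) gives an inclusion $\mc O(1)\subset N$, so it implies (a). Conversely, let $u\in U\subset M$ be as in (b). Let $v\in V=H^0(X,\mc O(1))^*$ represent $o$, and let $V_0\subset V$ be the span of $X_0$. The vector $u_\beta\in\fg_0$ has nonzero weight, so $u_\beta v=0$. Hence the nonzero vector $w=uv$ has weight zero and is killed by all $e_\delta$. It is therefore $H$-invariant, and $w\notin V_0$. Since $u\otimes v$ generates the $\fh$-module $U\otimes V_0$, we have $UV_0=\CC w$.

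As $X_0$ is Hermitian symmetric and is not a projective space, $\beta$ is orthogonal to $\theta$. So $[u_\beta,u]$ has $h_\theta$-weight $-2$ and lies in $\CC f_\theta$. It follows that
$$
e_\beta uw=u_\beta uv=[u_\beta,u]v\in V_0.
$$
The class of $uw$ in $V/V_0$ is killed by $e_\beta$ and has $h_\beta$-weight $-1$, so it is zero. Thus $V_0\oplus\CC w$ is stable under $\fh$ and $U$.

Let $Y$ be the closure of the orbit of $o$ under the connected stabilizer of this subspace in $G$. The orbit contains $X_0$, so $Y$ is smooth along $X_0$. It is transversal there to the hyperplane $\PP(V_0)\subset\PP(V_0\oplus\CC w)$, because $uv=w$. Finally, $Y\cap\PP(V_0)=X_0$ since $X_0$ is a linear section of $X$.
\end{proof}

\begin{coro}\label{cases}
Let $X$ be of long type.
\begin{enumerate}
\item[\rm(i)] If $X_0$ is of short type, then the pair is not rigid.
\item[\rm(ii)] If $X_0$ is of long type and is not Hermitian symmetric, then the pair is rigid if and only if some lift has index one.
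\item[\rm(iii)] A graded pair of Hermitian symmetric spaces with ${\rm rank}\,X_0\geq3$ is rigid.
\end{enumerate}
\end{coro}

\begin{proof}
Parts (i) and (ii) are immediate from Theorem \ref{main} and Proposition \ref{long}. In (iii), the irreducible module of lowest weight $-\varpi_\beta$ has ${\rm rank}\,X_0+1$ nonzero graded components, whereas $\fg$ has three. So condition (b) fails.
\end{proof}

Let $\mathbb S_n$ denote the spinor variety $D_n/P_n$. The special pairs of \cite[Main Theorem 1]{Zh} are the following:
\begin{gather*}
\SGr(n,2n)\subset\Gr(r,r+s),\quad3\leq n\leq\min\{r,s\};\\
\Gr(r,r+s)\subset\mathbb S_n,\quad r,s\geq3,\ r+s\leq n;\\
\Gr(2,6)\subset E_6/P_6;\qquad\Gr(2,7),\ \Gr(2,8),\ \Gr(3,6),\ \mathbb S_6\subset E_7/P_7.
\end{gather*}
The first series comes from the inclusions $\mathfrak{sp}_{2n}\subset\mathfrak{sl}_{2n}\subset\mathfrak{sl}_{r+s}$, and the other pairs come from root subsystems.

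\begin{coro}
All special pairs are rigid.
\end{coro}

\begin{proof}
In every case the lift has index one, so the pair is graded. By Corollary \ref{cases}(iii) only the three grassmannians $\Gr(2,m)$ remain. We have
$$
\mathfrak e_6=\mathfrak{sl}_6\oplus\mathfrak{sl}_2\oplus(\Lambda^3\CC^6\otimes\CC^2),\qquad\mathfrak e_7=\mathfrak{sl}_8\oplus\Lambda^4\CC^8.
$$
The second formula shows that the nontrivial constituents of the $\mathfrak{sl}_7$-module $\mathfrak e_7/\mathfrak{sl}_7$ are $\CC^7$, $\Lambda^3\CC^7$ and their duals. In none of the three cases does $\Lambda^2\CC^m$ or its dual occur in $\fg/\fh$. So condition (b) of Proposition \ref{long} fails.
\end{proof}

\begin{example}
Let $\fh\subset\fg$ have index one, with neither algebra of type $A$ or $C$. The adjoint variety of $\fh$ is the section of the adjoint variety of $\fg$ by $\PP(\fh)$, and the two form an admissible pair. It is rigid by Corollary \ref{cases}(ii). This applies to any two members of the chain
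$$
G_2/P_2\subset B_3/P_2\subset D_4/P_2\subset F_4/P_1\subset E_6/P_2\subset E_7/P_1\subset E_8/P_8.
$$
\end{example}

\begin{example}
None of the three conditions of Theorem \ref{main} can be omitted.
\begin{enumerate}
\item[$\bullet$] A smooth hyperplane section of a quadric of dimension at least four gives a graded pair with $N(-1)\cong\mc O$.
\item[$\bullet$] For $\SGr(l,2m)\subset\Gr(l,2m)$ with $3\leq l<m$, the bundle $N$ is the second exterior power of the dual tautological bundle, and $H^0(X_0,N(-1))=0$. The pair is not graded, so it is not rigid in the sense of Definition \ref{rigid}. This pair is studied in \cite{KMS} in connection with proper holomorphic maps.
\item[$\bullet$] An exceptional pair is graded. Here $M$ is a sum of trivial and standard $\mathfrak{sp}_{2m}$-modules, so $\lambda(h_\beta)=0$ for every lowest weight $-\lambda$ of $M$, and $H^0(X_0,N(-1))=0$.
\end{enumerate}
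\end{example}

\begin{thebibliography}{DMM}

\bibitem[BK]{BK} M. Brion, S. Kumar, {\it Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, Boston, 2005.

\bibitem[De]{Dem} M. Demazure, Automorphismes et d\'eformations des vari\'et\'es de Borel, Invent. Math. 39 (1977), 179--186.

\bibitem[Di]{Ding} C. Ding, On the rigidity of admissible pairs of rational homogeneous spaces of Picard number one which are of deletion type, arXiv:2307.03442.

\bibitem[DMM]{DMM} B. Doubrov, Y. Machida, T. Morimoto, Extrinsic geometry and linear differential equations, SIGMA 17 (2021), 061.

\bibitem[Dy]{Dyn} E. B. Dynkin, Semisimple subalgebras of semisimple Lie algebras, Mat. Sbornik 30 (1952), 349--462.

\bibitem[Ho]{Hong} J. Hong, Rigidity of smooth Schubert varieties in Hermitian symmetric spaces, Trans. Amer. Math. Soc. 359 (2007), 2361--2381.

\bibitem[HoM]{HoM} J. Hong, N. Mok, Analytic continuation of holomorphic maps respecting varieties of minimal rational tangents and applications to rational homogeneous manifolds, J. Differential Geom. 86 (2010), 539--567.

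\bibitem[HP]{HP} J. Hong, K.-D. Park, Characterization of standard embeddings between rational homogeneous manifolds of Picard number 1, Int. Math. Res. Not. (2011), 2351--2373.

\bibitem[HM1]{HM1} J.-M. Hwang, N. Mok, Deformation rigidity of the 20-dimensional $F_4$-homogeneous space associated to a short root, in: {\it Algebraic transformation groups and algebraic varieties}, Springer, Berlin, 2004, 37--58.

\bibitem[HM2]{HM2} J.-M. Hwang, N. Mok, Prolongations of infinitesimal linear automorphisms of projective varieties and rigidity of rational homogeneous spaces of Picard number 1 under K\"ahler deformation, Invent. Math. 160 (2005), 591--645.

\bibitem[KMS]{KMS} S.-Y. Kim, N. Mok, A. Seo, Proper holomorphic maps between bounded symmetric domains with small rank differences, arXiv:2307.03390.

\bibitem[Ko]{Kos} B. Kostant, Lie algebra cohomology and the generalized Borel--Weil theorem, Ann. of Math. 74 (1961), 329--387.

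\bibitem[LM]{LM} J. M. Landsberg, L. Manivel, On the projective geometry of rational homogeneous varieties, Comment. Math. Helv. 78 (2003), 65--100.

\bibitem[LR]{LR} J. M. Landsberg, C. Robles, Fubini--Griffiths--Harris rigidity and Lie algebra cohomology, Asian J. Math. 16 (2012), 561--586.

\bibitem[Mi]{Min} A. N. Minchenko, The semisimple subalgebras of exceptional Lie algebras, Trans. Moscow Math. Soc. 67 (2006), 225--259.

\bibitem[Mo]{Mok} N. Mok, Rigidity of certain admissible pairs of rational homogeneous spaces of Picard number 1 which are not of the subdiagram type, Sci. China Math. 62 (2019), 2335--2354.

\bibitem[MZ]{MZ} N. Mok, Y. Zhang, Rigidity of pairs of rational homogeneous spaces of Picard number 1 and analytic continuation of geometric substructures on uniruled projective manifolds, J. Differential Geom. 112 (2019), 263--345.

\bibitem[PTi]{PTi} I. Penkov, A. S. Tikhomirov, Linear ind-Grassmannians, Pure Appl. Math. Q. 10 (2014), 289--323.

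\bibitem[PTs]{PTs} I. Penkov, V. Tsanov, Linear embeddings of grassmannians and ind-grassmannians, arXiv preprint, 2025.

\bibitem[RT]{RT} C. Robles, D. The, Rigid Schubert varieties in compact Hermitian symmetric spaces, Selecta Math. 18 (2012), 717--777.

\bibitem[Zh]{Zh} Y. Zhang, Admissible pairs of Hermitian symmetric spaces in the perspective of the theory of varieties of minimal rational tangents, arXiv:1412.7598.

\end{thebibliography}

\end{document}
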